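\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\T{\mathbb T}\def\LL{\mathbb L}
\def\EE{\mathscr E}\def\vv{\varepsilon}\def\la{\lambda}\def\si{\sigma}
\def\<{\langle}\def\>{\rangle}\def\d{\mathrm d}\def\e{\mathrm e}
\DeclareMathOperator{\sgn}{sgn}

\title{\bf Reflected Stochastic Porous Media Equations:\\ Singular Nonlinearities and a Sharp Condition for Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The porous media equation with additive noise and reflection at zero is solved, for a general Dirichlet operator, for a class of nonlinearities $\Psi$ containing all positive powers and the Zhang and Bak--Tang--Wiesenfeld models. The solution is unique if $\Psi$ vanishes near $0$, or if $\Psi'$ is positive and satisfies the Yamada--Watanabe condition near $0$. The latter condition is sharp: uniqueness fails for some Hilbert--Schmidt noise when $\Psi(s)=s^r$ with $r\ne1$, and when $\Psi(s)=s+s^r$ with $1<r<3/2$.
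\end{abstract}
\noindent AMS subject Classification: 60H15, 35K65, 35R35.\\
Keywords: Stochastic porous media equation, reflection, fast diffusion, self-organized criticality, non-uniqueness.

\section{Introduction}

Let $\mu$ be a Borel probability measure on a locally compact separable metric space $E$, and let $L$ generate a symmetric Dirichlet form $(\EE,H^1)$ on $L^2(\mu)$, with spectrum bounded away from $0$. The form may be non-local, and the spectrum need not be discrete. We write $\<u,v\>=\mu(uv)=\int uv\,\d\mu$, $\|\cdot\|_p$ for the norm of $L^p(\mu)$, $\|\cdot\|=\|\cdot\|_2$, and $H^{-1}$ for the dual of $H^1$. We study
\begin{equation}\label{eq}
\d X_t=\{L\Psi(X_t)+\Phi(X_t)\}\d t+\si_t\d W_t+\d\eta_t,\qquad X_t\ge0.
\end{equation}
Here $W$ is a cylindrical Brownian motion on $L^2(\mu)$ for a filtration $(\mathscr F_t)$ with the usual conditions, and $\si$ is a progressively measurable process of Hilbert--Schmidt operators. The increasing process $\eta$ may act only where $X$ vanishes.

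R\"ockner, Wang and Zhang \cite{RWZ} introduced \eqref{eq} as a non-negative version of a model of self-organized criticality \cite{DG}. They constructed a Markovian solution when $\Psi$ is a power $s^r$ with $r\ge1$ or a non-degenerate $C^1$ function of power growth. They proved uniqueness for linear $\Psi$ only, and left fast diffusion and Heaviside nonlinearities for future work. Later well-posedness results for degenerate equations concern the torus and other noises. Liu and Tang \cite{LT} treat multiplicative noise vanishing at $0$. Du and Liu \cite{DL} and Liu and Zhang \cite{LZ} treat spatially regular conservative noise, and \cite{LZ} includes fast diffusion. For a reflected diffusion-convection equation with additive noise see \cite{S}. As far as I know, the two questions left by \cite{RWZ} have remained open.

For singular $\Psi$ the product $X\,\d\eta$ has no direct meaning, so we regularize both factors. Put
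$$J_\vv=(1-\vv L)^{-1},\quad L_\vv=LJ_\vv,\quad u^\vv=J_\vv u,\quad M_t=\int_0^t\si_s\d W_s,\quad |\si_t|=\Big(\sum_i(\si_te_i)^2\Big)^{1/2},$$
where $\{e_i\}$ is an orthonormal basis of $L^2(\mu)$. Fix $p\ge2$ and $q=p/(p-1)$. The horizon $T$ is arbitrary. We write $\LL^p=L^p(\Omega\times[0,T]\times E)$ and $\E_T=\E\int_0^T\d t$. The words increasing and decreasing are used in the wide sense. The assumptions are as follows.

\begin{enumerate}
\item[{\bf(A1)}] $\Psi$ is increasing, possibly discontinuous, vanishes on $(-\infty,0]$, and $\Psi(s)\le C(1+|s|^{p-1})$. The function $\Phi$ is Lipschitz, with constant $l$.
\item[{\bf(A2)}] Either (a) $\Psi(bs)\ge2\Psi(s)$ for some $b\ge2$ and all $s>0$; or (b) $p\ge3$ and $\Psi=0$ on $[0,c]$ for some $c>0$.
\item[{\bf(A3)}] $|\si|\in\LL^p$, and $X_0\in L^p(\Omega\times E)$ is non-negative and $\mathscr F_0$-measurable.
\end{enumerate}
Only the values of $\Psi$ on $[0,\infty)$ enter \eqref{eq}, so the hypotheses of \cite[Theorem 1.1]{RWZ} imply these with $p=1+r$. Let $\bar\Psi(s)=[\Psi(s-),\Psi(s+)]$.

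\begin{defn}\label{def}
Let $X\ge0$ and $w\in\bar\Psi(X)$ be progressively measurable, with $\sup_{t\le T}\E\|X_t\|_p^p<\infty$. Put $\eta_t=X_t-X_0-\int_0^t\{Lw_s+\Phi(X_s)\}\d s-M_t$, which is understood through the functions $\eta^\vv_t\in L^q(\mu)$. We call $(X,w,\eta)$ a \emph{supersolution} if $\eta^\vv$ is increasing in $t$ for every $\vv>0$. It is a \emph{solution} if moreover $X$ is weakly continuous in $L^2(\mu)$ and, for every $T$,
\begin{equation}\label{sk}
I(\vv):=\E\int_E\d\mu\int_{[0,T]}X^\vv_t\,\d\eta^\vv_t\longrightarrow0\qquad(\vv\downarrow0).
\end{equation}
\end{defn}

For a.e.\ $x$, $X^\vv_t(x)$ is a real semimartingale. We use its right-continuous version in the Stieltjes integral, with $\eta^\vv_{0-}=0$. In \cite{RWZ} the contact condition is printed with $\eta_t$ in place of $\d\eta_t$. The uniqueness proof there uses $\d\eta_t$, and this reading is necessary even when $E$ is a single point.

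For uniqueness we need a condition on $\Psi$ near the origin.
\begin{enumerate}
\item[{\bf(U)}] On some interval $[0,c]$, either $\Psi=0$, or $\Psi$ is $C^1$ with $\Psi'>0$ and $|\Psi'(s)-\Psi'(s')|\le\omega(|s-s'|)$, where $\omega$ is increasing, positive on $(0,c]$, and $\int_{0+}\omega(s)^{-2}\d s=\infty$.
\end{enumerate}

\begin{thm}\label{T1}
Assume {\bf(A1)}--{\bf(A3)}.
\begin{enumerate}
\item[$(1)$] Equation \eqref{eq} has a solution $X$ which lies below every supersolution, and $\E\sup_{t\le T}\|X_t\|^2<\infty$. If $\Psi$ is locally Lipschitz with $\Psi'(s)\le C(1+|s|^{p-2})$, then $\Psi(X)\in L^2(\Omega\times[0,T];H^1)$ and $\eta_t\in H^{-1}$.
\item[$(2)$] If $\Phi(s)-\Phi(s')\le K(s-s')$ for $s\ge s'$, the solutions in $(1)$ satisfy $\|X_t-X'_t\|_1\le\e^{Kt}\|X_0-X_0'\|_1$ a.s. For deterministic constant $\si$ they form a Markov family. If also $K<0$, its semigroup on $L^1_+(\mu)$ converges exponentially fast in Wasserstein distance to a unique invariant probability measure.
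\item[$(3)$] Under {\bf(U)} the solution $(X,w,\eta)$ is unique.
\end{enumerate}
\end{thm}

\begin{thm}\label{T2}
Let $\Psi$ be increasing with $\Psi(0+)=\Psi(0)=0$, and $C^1$ with $\Psi'>0$ on $(0,c)$. Suppose that $a_0=\Psi'(0+)\in[0,\infty]$ exists, and that either $a_0\in\{0,\infty\}$, or $\Psi'\ne a_0$ on $(0,c)$ and $\int_{0+}(\Psi'(s)-a_0)^{-2}\d s<\infty$. Let $E=\T^3$, $L=\Delta-1$ and $\Phi=0$.

Then, on a suitable filtered space, there are a constant $X_0>0$ and a process $\si$ with $\sup_t\|\si_t\|_{HS}\le1$ for which \eqref{eq} has two bounded solutions that differ with probability at least $1/2$. One has $\eta=0$. For the other, $\d\eta$ is a finite measure $\nu$ on $[0,\tau]\times E$, where $\tau$ is a stopping time, $X$ is continuous on this set, and $\int X\,\d\nu=0$.
\end{thm}

\begin{cor}\label{C}
Let $\Psi$ satisfy {\bf(A1)} and {\bf(A2)} with $p=2$, and let $\Psi'$ be positive and either convex or concave on some interval $(0,c)$. Then the solution is unique for all $L,\Phi,\si,X_0$ as above if and only if
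$$0<\Psi'(0+)<\infty\qquad\text{and}\qquad\int_{0+}\frac{\d s}{(\Psi'(s)-\Psi'(0+))^2}=\infty.$$
\end{cor}

\begin{proof}
Near $0$, $\Psi'$ is constant or strictly monotone, so necessity follows from Theorem \ref{T2}. Conversely, $|\Psi'-a_0|$ is increasing near $0$. If it is convex there, $\Psi'$ is Lipschitz. If it is concave, it is a modulus of continuity of $\Psi'$. In both cases {\bf(U)} holds.
\end{proof}

\paragraph{Example 1.1.}
(a) For $\Psi(s)=s^r$ a solution exists for every $r>0$, with $p=\max\{2,1+r\}$. Theorem \ref{T2} applies whenever $r\ne1$. For $\Psi(s)=s+s^r$ with $r>1$, {\bf(U)} holds if $r\ge3/2$, and Theorem \ref{T2} applies otherwise.

(b) Let $\Psi'(s)=1+(s\wedge1)^\vartheta$ for $s\ge0$, with $\vartheta>0$. Uniqueness for all data holds exactly when $\vartheta\ge1/2$. The odd extension of $\Psi$ and the data of Theorem \ref{T2} satisfy every hypothesis of \cite[Theorem 1.1]{RWZ}, with $r=1$. Both solutions have $\Psi(X)\in L^2(\Omega\times[0,T];H^1)$ by Lemma \ref{energy}. So uniqueness is false under the hypotheses of that theorem.

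(c) For $c>0$, the Zhang model $\Psi(s)=s1_{\{s>c\}}$ with $p=2$ and the Bak--Tang--Wiesenfeld model $\Psi(s)=1_{\{s>c\}}$ with $p=3$ are well posed.

(d) For the Heaviside function $\Psi=1_{(0,\infty)}$ existence fails, so {\bf(A2)} cannot be omitted. There is no solution when $L$ is the Dirichlet Laplacian on $(0,1)$, $\Phi=0$, $X_0=0$, and $M_t(x)=B_t$ is a real Brownian motion.

\begin{proof}[Proof of (d)]
Section 3.1 does not use {\bf(A2)}. By Lemma \ref{zero} and minimality, a solution has $X>0$ a.e., so $w=1$. Testing with $C_c^\infty(0,1)$ gives $X_t\ge B_t^+$. Hence $-\<L_\vv X_t,w_t\>\ge B_t^+\vv^{-1}\|1-J_\vv1\|_1$, which is of order $B_t^+\vv^{-1/2}$. This contradicts Lemma \ref{energy}.
\end{proof}

The coefficient $\si$ in Theorem \ref{T2} is random and time dependent, as \cite{RWZ} allows, and only its Hilbert--Schmidt norm is controlled. For $\Psi(s)=s^r$ we do not decide uniqueness when $\si$ is deterministic, or when $r>1$ and $|\si|\in\LL^{1+r}$.

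The regularization by $L_\vv$ and the construction by monotone limits come from \cite{RWZ}. The comparison lemma adapts the classical duality method, see \cite{V}. The uniqueness proof uses the test functions of Yamada and Watanabe \cite{YW}, as \cite{HZ} does for quasilinear equations without reflection. The iteration behind Theorem \ref{T2} is in the spirit of convex integration \cite{DS}. For non-uniqueness of reflected equations in finite dimensions, by other mechanisms, see \cite{BB,G}.

Section 2 treats the equation without reflection. Theorems \ref{T1} and \ref{T2} are proved in Sections 3 and 4.

\section{Preparations}

\subsection{The resolvent and an energy bound}

Let $J_\vv(\d x,\d y)$ be the symmetric measure with $\<u,J_\vv v\>=\iint u(x)v(y)J_\vv(\d x,\d y)$. Since $L_\vv=(J_\vv-1)/\vv$,
\begin{equation}\label{two}
\EE_\vv(u,v):=-\<L_\vv u,v\>=\frac1{2\vv}\iint(u(x)-u(y))(v(x)-v(y))J_\vv(\d x,\d y)+\frac1\vv\<uv,1-J_\vv1\>.
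\end{equation}
The last term corresponds to an extra point at which all functions vanish. Thus inequalities between increments pass to $\EE_\vv$, and to $\EE=\lim\EE_\vv$ on $H^1$. In the same way, for increasing $\phi$ and increasing Lipschitz $\psi$ with $\psi(0)=0$,
\begin{equation}\label{kato}
\phi(u)L_\vv\psi(u)\le L_\vv\Big(\int_0^u\phi\,\d\psi\Big).
\end{equation}
The formulas $J_\vv=\int_0^\infty\e^{-t}\e^{\vv tL}\d t$ and $J_\vv^2=\int_0^\infty t\e^{-t}\e^{\vv tL}\d t$ give, in the order of positive operators,
\begin{equation}\label{ker}
J_{\rho\vv}\le\rho^{-1}J_\vv\ \ (\rho\le1),\qquad J_\vv^2\le2J_{2\vv},\qquad\text{and}\quad 1-J_\vv^2u\le2(1-J_{2\vv}u)\ \text{ if }u\le1.
\end{equation}
The operator $G=(-L)^{-1}$ is bounded on $L^p(\mu)$ and $L^q(\mu)$ by interpolation, and $(G+\vv)L_\vv=-1$.

Suppose that $\d X=(Lw+F)\d t+\d M+\d\eta$ with $\eta$ increasing. It\^o's formula at each point of $E$ gives
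\begin{equation}\label{ito}
\E\int_E\d\mu\int_{[0,T]}(X^\vv_t+X^\vv_{t-})\d\eta_t^\vv=\E\|X_T^\vv\|^2-\E\|X_0^\vv\|^2-\E_T\big[2\<X^\vv,L_\vv w+F^\vv\>+\|J_\vv\si\|^2_{HS}\big].
\end{equation}
The stochastic integral has mean zero because $\sup_t|X^\vv_t|\in L^q(\Omega\times E)$ and $|\si|\in\LL^p$.

\begin{lem}\label{energy}
Every solution satisfies $\limsup_{\vv\to0}\E_T\,\EE_\vv(X,w)<\infty$.
\end{lem}

\begin{proof}
By \eqref{ito}, $\E_T\<X,-LJ_s^2w\>\le C+I(s)$. Average over $s\in(0,\vv)$ and use $\frac{\d}{\d s}J_s=LJ_s^2$.
\end{proof}

\subsection{Comparison theorem}

\begin{lem}\label{comp}
Let $u\in L^p((0,T)\times E)$ and $v\in L^q((0,T)\times E)$ satisfy $uv\ge0$, and let $u_T\in L^p(\mu)$. Suppose that for every $\la>0$ the function $t\mapsto u_t^\la-\int_0^tL_\la v_s\d s$ is non-positive and decreasing on a set of times of full measure containing $T$. Then $u_T\le0$ and $v\le0$.
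\end{lem}

\begin{proof}
Integrals without limits are over $(0,T)\times E$. Let $0\le\varphi\in H^1\cap L^\infty$, $\la,\delta\in(0,1)$ and $R>0$. Put $v_R=(-R)\vee v\wedge R$, $a=|v_R|/(|u^\la|+\delta)$ and $\chi=1_{\{v>0\}}$. Solve the linear ODE in $L^\infty(\mu)$
$$\partial_t\phi=-a\rho,\qquad\rho:=L_\la\phi+\chi,\qquad\phi_T=\varphi.$$
By the maximum principle, $0\le\phi\le\|\varphi\|_\infty+G1+\la$. Also $\frac{\d}{\d t}\EE_\la(\phi,\phi)=2\<\rho-\chi,a\rho\>\ge\mu(a\rho^2-a)$, so $\int a\rho^2\le C/\delta$. Testing the hypothesis with $\phi$ gives
$$\<u_T^\la,\varphi\>+\int v^+\le\int(v-au^\la)\rho=\int(v-v_R)\rho+\int a\rho\,h-\delta\int\sgn(v)\,\partial_t\phi,$$
where $h=\sgn(v)|u^\la|-u^\la$. Let $R\to\infty$, $\la\to0$ and $\delta\to0$, in this order.

The first term vanishes because $\rho$ is bounded in $L^p$ for fixed $\la$. Since $uv\ge0$, we have $ah^2\le4|v|\,|u^\la-u|$, so the second vanishes by the Cauchy--Schwarz inequality. For the third, $|\delta\int\zeta\,\partial_t\phi|\le C(\int|v|\zeta^2)^{1/2}$ for every bounded $\zeta$. If $\partial_t\zeta$ is also bounded, the same expression is $O(\delta)$, by integration by parts. Approximating $\sgn(v)$ by its mollifications in time shows that the third term vanishes too. Hence $\<u_T,\varphi\>+\int v^+\le0$ for all such $\varphi$.
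\end{proof}

\subsection{The equation without reflection}

Let $f\in\LL^p$ be progressively measurable, and let $Z_s\in L^p(\Omega\times E)$ be $\mathscr F_s$-measurable. For $t\ge s$ consider
\begin{equation}\label{free}
\d Z_t=(Lw_t-lZ_t+f_t)\d t+\d M_t,\qquad w\in\bar\Psi(Z).
\end{equation}
Let $\Psi_\la$ be the Yosida approximation, defined by $\Psi_\la(s)\in\bar\Psi(s-\la\Psi_\la(s))$. It is Lipschitz and $0\le\Psi_\la\le\Psi$. It also inherits {\bf(A2)}(a). Indeed, if $w=\Psi_\la(s)$ and $w'=\Psi_\la(bs)<2w$, then $bs-\la w'>b(s-\la w)$, which forces $w'\ge2w$. The equation
\begin{equation}\label{app}
\d Z_t=(L_\la\Psi_\la(Z_t)-lZ_t+f_t)\d t+\d M_t
\end{equation}
has Lipschitz coefficients in $L^p(\mu)$. Let $Z^{[\la]}$ be its solution starting from $Z_s$.

\begin{lem}\label{Lfree}
Equation \eqref{free} has a unique solution $(Z,w)\in\LL^p\times\LL^q$. As $\la\to0$, $(Z^{[\la]},\Psi_\la(Z^{[\la]}))$ converges weakly to it, and $Z_t^{[\la]}\to Z_t$ weakly in $L^p(\Omega\times E)$ for each $t$. With $m_r=C\,\E\mu(|f_r|^p+|\si_r|^p)$, solutions of \eqref{free} and of \eqref{app} satisfy
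\begin{gather}
\E\|Z_t\|_p^p\le\e^{C(t-s)}\Big(\E\|Z_s\|_p^p+\int_s^tm_r\d r\Big),\quad\text{and likewise for }Z^-,\label{lp}\\
\|Z_t\|^2\le\|Z_s\|^2+\int_s^t\big(2\<Z_r,f_r\>+\|\si_r\|_{HS}^2\big)\d r+2\int_s^t\<Z_r,\d M_r\>,\label{l2}\\
\e^{lt}\|Z_t-Z_t'\|_1\le\e^{ls}\|Z_s-Z_s'\|_1+\int_s^t\e^{lr}\|f_r-f_r'\|_1\d r.\label{l1}
\end{gather}
\end{lem}

\begin{proof}
This is the usual monotonicity argument, compare \cite{BDR}. For \eqref{app} the estimates follow from the pointwise It\^o formula, \eqref{two}, and the contractivity of $J_\la$ on $L^1(\mu)$. Let $(Z,w)$ be a weak limit point. It satisfies the linear identity in \eqref{free}, which gives the convergence at each time. The estimates pass to the limit by convexity. For the stochastic integral in \eqref{l2}, truncate $\si$ and use the uniform bound on $\E\sup_t\|Z^{[\la]}_t\|^2$.

Compare It\^o's formula for $\<Z^{[\la]},(G+\la)Z^{[\la]}\>$ with that for $\<Z,GZ\>$ in the triple $L^p\subset H^{-1}\subset(L^p)^*$, see \cite[Theorem 4.2.5]{LR}. Weak lower semicontinuity gives
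$$\limsup_{\la\to0}\E\int_s^T\<Z^{[\la]},\Psi_\la(Z^{[\la]})\>\d t\le\E\int_s^T\<Z,w\>\d t.$$
Since $Z^{[\la]}-\la\Psi_\la(Z^{[\la]})\to Z$ weakly in $\LL^p$, maximal monotonicity yields $w\in\bar\Psi(Z)$. Uniqueness follows from Lemma \ref{comp}, applied to the differences multiplied by $\e^{lt}$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

\subsection{The minimal supersolution}

First fix $f$. Let $t_i=i2^{-n}$, and let $(X^{(n)},w^{(n)})$ start from $X_0$ and solve \eqref{free} on each $[t_{i-1},t_i)$, with terminal value $X^{(n)}_{t_i-}$. At $t_i$ put
$$X^{(n)}_{t_i}=(X^{(n)}_{t_i-})^+,\qquad\Delta_i^{(n)}=(X^{(n)}_{t_i-})^-.$$
By Lemma \ref{comp}, $(X^{(n)},w^{(n)})$ increases with $n$ and with $f$, and lies below every non-negative supersolution of \eqref{free}. By \eqref{lp} and monotone convergence it converges in $\LL^p\times\LL^q$, and $X^{(n)}_t$ converges in $L^p(\Omega\times E)$ for each $t$. Call the limit of $X^{(n)}$ $\mathcal R(f)$. It is non-negative by \eqref{lp} for $Z^-$, so it is the smallest non-negative supersolution of \eqref{free}. It satisfies \eqref{lp}--\eqref{l1}.

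The function $\Phi_l(s)=\Phi(s)+ls$ is increasing. So the iterates of $Y\mapsto\mathcal R(\Phi_l(Y))$ starting from $0$ increase, and stay below every supersolution of \eqref{eq}. They are bounded in $\LL^p$ by \eqref{lp} and Gronwall's lemma. By \eqref{l1} their limit satisfies $X=\mathcal R(\Phi_l(X))$. From now on $f=\Phi_l(X)$ and $w=\lim w^{(n)}$. Any supersolution $(X',w')$ of \eqref{eq} is a supersolution of \eqref{free} for this $f$, so
\begin{equation}\label{min}
X\le X',\qquad w\le w'.
\end{equation}

\begin{lem}\label{zero}
$|\si|=0$ a.e.\ on $\{X=0\}$.
\end{lem}

\begin{proof}
Let $V_t$ be the value at time $t+h$ of the solution of \eqref{free} started from $0$ at time $t$, and let $N_t=M_{t+h}-M_t$. By \eqref{l2}, $\E_T\|V\|^2\le\E_T\|N\|^2+O(h^{3/2})$. For fixed $\vv$ the equation gives $\|J_\vv(V-N)\|_{\LL^q}=O(h)$, while $\|N\|_{\LL^p}=O(h^{1/2})$. Moreover $h^{-1}\E_T\|N-N^\vv\|^2\to0$ as $\vv\to0$, uniformly in $h\le1$. Therefore $\E_T\<V-N,N\>=o(h)$, and so $\E_T\|V-N\|^2=o(h)$.

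By comparison $V_t\le X_{t+h}$. Hence $h^{-1/2}N_t^+1_{\{X_{t+h}=0\}}\to0$ in $\LL^1$. By continuity of time translations we may replace $X_{t+h}$ by $X_t$, and $N_t$ by $\si_t(W_{t+h}-W_t)$. Conditioning on $\mathscr F_t$ gives $\E_T\,\mu(|\si|1_{\{X=0\}})=0$.
\end{proof}

\subsection{The contact condition}

The idea is to find a convex functional which the diffusion does not increase, which the reflection decreases by about $\<X^\vv,\d\eta\>$, and which the noise hardly affects.

\begin{prp}\label{contact}
The minimal supersolution satisfies \eqref{sk}.
\end{prp}

\begin{proof}
\emph{Step 1: the functional.} Fix $\theta=2^{-m}\le1/16$. Under {\bf(A2)}(a) let $\kappa=b^{-m}$ and
$$B(s,t)=\frac1{2\kappa}\big((\kappa t-s)^+\big)^2.$$
Under {\bf(A2)}(b) let $0<\delta\le\theta c$. Let $k$ vanish on $[\delta,\infty)$ with $k''=\delta^{-1}1_{[0,\delta]}$, put $h(t)=t+k(t)-\delta/2$, and let
$$B(s,t)=\frac\theta2\big(h(t)+\theta^{-1}k(s)\big)^2.$$
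In both cases $B$ is non-negative and convex, and $B(s,t)-B(s^+,t^+)\ge s^-t^+$. Define
$$\Gamma_0(u)=\iint B(u(x),u(y))J_\vv(\d x,\d y),\qquad\Gamma(u)=\Gamma_0(u)+4\theta\big(\<u,J_\vv u\>+\|u\|^2\big).$$
Then $\Gamma$ is convex and continuous on $L^2(\mu)$, and
\begin{equation}\label{jump}
\Gamma(u)-\Gamma(u^+)\ge(1-8\theta)\<u^-,J_\vv u^+\>\ge\tfrac12\<u^-,J_\vv u^+\>.
\end{equation}

\emph{Step 2: the diffusion.} Let $\la\le\vv/2$ and $\psi=\Psi_\la$. Put
$$Q_1(s,t)=-\int_s^\infty\partial_1B(\xi,t)\d\psi(\xi)\ge0,\qquad Q_2(s,t)=\int_0^t\partial_2B(s,\xi)\d\psi(\xi)\ge0.$$
Apply \eqref{kato} in each variable, and use $(\vv-\la)L_\la J_\vv=J_\vv-J_\la$. This gives
$$(\vv-\la)D\Gamma_0(u)[L_\la\psi(u)]\le\iint(Q_1+Q_2)(u(x),u(y))\,(J_\vv-J_\la)(\d x,\d y)+\<Q_1(0,u),J_\la1-J_\vv1\>.$$
Write $\Pi(s,t)=(t-s)(\psi(t)-\psi(s))1_{\{s<t\}}$. In case (a), $\psi(\kappa t)\le\theta\psi(t)$ and $\kappa\le\theta$. Hence $Q_1(0,t)\le\theta t\psi(t)$ and
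$$Q_1+Q_2\le(2\theta t+s^-)\psi(t)1_{\{s<\kappa t\}}\le8\theta\Pi+s^-\psi(t).$$
In case (b), $Q_1=0$, and $Q_2$ is the sum of $k(s)\psi(t)\le\theta\Pi+s^-\psi(t)$ and a non-negative function of $t$ alone. The latter contributes a non-positive amount, since $J_\vv1\le J_\la1$. So in both cases, by \eqref{two},
$$(\vv-\la)D\Gamma_0(u)[L_\la\psi(u)]\le8\theta\vv\,\EE_\vv(u,\psi(u))+\<u^-,J_\vv\psi(u)\>.$$
The derivative of $\<u,J_\vv u\>+\|u\|^2$ in the same direction is
$$\frac{2(\la\EE_\la-\vv\EE_\vv)}{\vv-\la}-2\EE_\la\le-\frac{2\vv\EE_\vv}{\vv-\la},$$
where the forms are evaluated at $(u,\psi(u))$. Therefore
\begin{equation}\label{drift}
D\Gamma(u)[L_\la\psi(u)]\le2\vv^{-1}\<u^-,J_\vv\psi(u)\>.
\end{equation}

\emph{Step 3: strong approximation.} Take $T$ to be an integer. Let $Z^{(n)}$ solve \eqref{app} with $\la=\la_n$ on each $[t_{i-1},t_i)$, restarted from $X^{(n)}_{t_{i-1}}$. By Lemma \ref{Lfree} and weak lower semicontinuity of $\Gamma$, we can take $\la_n\le\vv/2$ so small that
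$$\sum_{t_i\le T}\E\big[\Gamma(X^{(n)}_{t_i-})-\Gamma(Z^{(n)}_{t_i-})\big]\le\frac1n,\qquad\big|\E_T\<Z^{(n)}-X^{(n)},X^{p-1}\>\big|\le\frac1n.$$
By \eqref{lp}, $\E\|Z_t^{(n)}\|_p^p\le\e^{C2^{-n}}(\E\|X^{(n)}_s\|_p^p+\int_s^tm_r\d r)$ with $s=(t-2^{-n})^+$. Thus $\limsup\|Z^{(n)}\|_{\LL^p}\le\|X\|_{\LL^p}$. Uniform convexity now gives $Z^{(n)}\to X$ in $\LL^p$.

\emph{Step 4: It\^o's formula.} Let $U_n=(Z^{(n)},f,|\si|)$ and $U=(X,f,|\si|)$. Define
$$H\big((s,f_1,\si_1),(t,f_2,\si_2)\big)=|DB(s,t)|\big(|f_1-ls|+|f_2-lt|\big)+|D^2B(s,t)|(\si_1^2+\si_2^2),$$
where $|D^2B|$ is taken upper semicontinuous. The function $H$ has growth of order at most $p$. It\^o's formula for $\Gamma(Z^{(n)})$, with \eqref{jump} and \eqref{drift}, gives
$$\frac12\E\sum_{t_i\le T}\<\Delta_i^{(n)},J_\vv X^{(n)}_{t_i}\>\le C\theta+\E\Gamma_0(X_0)+\E_T\iint H(U_n(x),U_n(y))J_\vv(\d x,\d y)+o(1)$$
as $n\to\infty$. Here we used $(Z^{(n)})^-\to0$ in $\LL^p$.

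The marginals of $J_\vv$ are at most $\mu$, and $\E_T\iint|U(x)-U(y)|^2J_\vv(\d x,\d y)\to0$ as $\vv\to0$. Let $n\to\infty$ and then $\vv\to0$. By uniform integrability and upper semicontinuity, the upper limit of the right side is at most
$$C\theta+\E\mu(B(X_0,X_0))+\E_T\,\mu(H(U,U)).$$
In case (a), $B$ and $DB$ vanish at $(s,s)$ for $s\ge0$, and $D^2B$ vanishes there for $s>0$. So the last two terms are zero by Lemma \ref{zero}. In case (b), at $(s,s)$ with $s\ge0$,
$$B\le\theta s^2+\delta^2/\theta,\qquad|DB|\le C(\theta s+\delta/\theta),\qquad|D^2B|\le C\theta+C\theta^{-1}1_{\{s\le\delta\}}.$$
So the two terms are at most $C\theta$ in the limit $\delta\to0$, again by Lemma \ref{zero}. As $\theta$ is arbitrary,
\begin{equation}\label{disc}
\lim_{\vv\to0}\limsup_{n\to\infty}\E\sum_{t_i\le T}\<\Delta_i^{(n)},J_\vv X^{(n)}_{t_i}\>=0.
\end{equation}

Finally, apply \eqref{ito} to $X^{(n)}$ and to $X$. For all but countably many horizons, the right side for $X^{(n)}$ converges to that for $X$. The left side for $X$ is at least $I(\vv)$. By \eqref{ker}, the left side for $X^{(n)}$ is at most $4\E\sum_i\<\Delta_i^{(n)},J_{2\vv}X^{(n)}_{t_i}\>$. So \eqref{disc} implies \eqref{sk}.
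\end{proof}

\subsection{Completion of the proof}

\paragraph{(a) Existence.}
Since $X^\vv_{t-}\ge0$, we have $\E\sum_{t\le T}\|\eta^\vv_t-\eta^\vv_{t-}\|^2\le I(\vv)\to0$. The left side increases as $\vv$ decreases, so it is zero. Thus $X^\vv$ is continuous in $L^q(\mu)$. By \eqref{l2} and the Burkholder--Davis--Gundy inequality, $\E\sup\|X_t\|^2<\infty$, the supremum being over rational $t\le T$. So $X$ has a weakly continuous version with the same bound, and it is a solution.

For the regularity, let $\Xi_\la=\int_0^\cdot\Psi_\la$, which increases to $\Xi=\int_0^\cdot\Psi$ as $\la\downarrow0$. Under the stated bound on $\Psi'$, It\^o's formula for \eqref{app} gives
$$\E\mu(\Xi_\la(Z_t))+\E\int_s^t\EE_\la(\Psi_\la(Z_r),\Psi_\la(Z_r))\d r\le\E\mu(\Xi(Z_s))+C\int_s^t\big(1+\E\|Z_r\|_p^p+m_r\big)\d r.$$
Let $\la\to0$, using convexity and $\EE_\la\uparrow\EE$. Then sum over the intervals $[t_{i-1},t_i)$ and let $n\to\infty$. This gives $\E_T\,\EE(w,w)<\infty$, and hence $\eta_t\in H^{-1}$.

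\paragraph{(b) Stability and the Markov property.}
The function $\Phi_l$ has Lipschitz constant at most $K+l$. So \eqref{l1} and Gronwall's lemma give the $L^1$ estimate. Let $X'$ be the minimal supersolution started from $X_s$ at time $s$. The restriction of $X$ to $[s,\infty)$ is a supersolution, and so is $X|_{[0,s]}$ followed by $X'$. Hence $X=X'$ on $[s,\infty)$.

For constant $\si$ and a deterministic initial value, the solution is a function of the later increments of $W$. Approximating $X_s$ by simple random variables and using the pathwise $L^1$ estimate gives the Markov property. The semigroup extends to $L^1_+(\mu)$ and has Lipschitz constant $\e^{Kt}$ for the $1$-Wasserstein distance. For $K<0$ the last assertion follows from Banach's fixed point theorem.

\paragraph{(c) Uniqueness.}
Now let $(X,w,\eta)$ be any solution and $(Y,\tilde w,\tilde\eta)$ the minimal one. By \eqref{min}, $z=X-Y\ge0$ and $v=w-\tilde w\ge0$.

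Let $0<\delta<a<c/8$, with $c$ as in {\bf(U)}. Take a smooth decreasing $\chi$ equal to $1$ on $[0,a]$ and to $0$ on $[2a,\infty)$. Take a concave $k\in C^2$ with $k(0)=0$, $k'=1$ near $0$, and $k'=0$ on $[\delta,\infty)$. In the second case of {\bf(U)} we can and do also require $|k''|\le\delta\omega^{-2}$. On $\{0\le y\le x\}$ the function
$$j(x,y)=x-y-\chi(x)k(x-y)$$
satisfies $\partial_1j\le C_{a,\delta}\,x$ and $\partial_2j\le0$. So the reflection terms in It\^o's formula for $\E\mu(j(X^\vv,Y^\vv))$ are at most $C_{a,\delta}I(\vv)$. This includes the jumps, if one raises the first variable before the second. Put $F_\vv=\chi(X^\vv)k'(z^\vv)$ and $H_\vv=\chi'(X^\vv)k(z^\vv)$. Since $z^\vv$ has finite variation, we obtain
\begin{equation}\label{uni}
\E\|z_T^\vv\|_1\le C_{a,\delta}I(\vv)+C_a\delta+\E_T\big[l\|z\|_1+\<1-F_\vv,L_\vv v\>-\<H_\vv,L_\vv w\>\big].
\end{equation}
Split $w=w_1+w_2$ with $w_1=\Psi(X\wedge c)$ and $w_2=(w-\Psi(c))^+$. Split $\tilde w$ and $v=v_1+v_2$ in the same way, so that $0\le v_2\le w_2$.

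\emph{Values above $c$.} Let $u=1_{\{X\ge c/2\}}$ and $S=\{X^\vv\le2a\}$. As $X\ge c$ on $\{w_2>0\}$, \eqref{two} gives, for all $s>0$,
$$s^{-1}\<1-J_su,w_2\>=\EE_s(u,w_2)\le2c^{-1}\EE_s(X,w).$$
Let $\rho=8a/c$. On $S$ we have $J_\vv u\le4a/c\le1/2$, and $J_{\rho\vv}u\le1/2$ by \eqref{ker}. Since $\<1,L_\vv v_2\>\le0$,
\begin{equation}\label{high}
\<1-F_\vv,L_\vv v_2\>\le\vv^{-1}\<1_S,w_2\>\le2\vv^{-1}\<1-J_{\rho\vv}u,w_2\>\le Ca\,\EE_{\rho\vv}(X,w).
\end{equation}
Since $-C_a\delta1_S\le H_\vv\le0$, \eqref{ker} also gives
$$-\<H_\vv,L_\vv w_2\>\le C_a\delta\vv^{-1}\<1-J_\vv u,J_\vv w_2\>\le C_a\delta\vv^{-1}\<1-J^2_\vv u,w_2\>\le C_a\delta\,\EE_{2\vv}(X,w).$$
By Lemma \ref{energy}, these two terms contribute at most $Ca+C_a\delta$ to \eqref{uni} as $\vv\to0$.

\emph{Values below $c$.} There is nothing to prove if $\Psi=0$ on $[0,c]$. Otherwise $\Psi'\ge m>0$ there. By \eqref{two} and the monotonicity of $s\mapsto s\wedge c$,
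$$\EE(X^\vv\wedge c,X^\vv\wedge c)\le\EE(X^\vv\wedge c,X^\vv)=\vv^{-1}\<X^\vv\wedge c,X-X^\vv\>\le\EE_\vv(X\wedge c,X)\le m^{-1}\EE_\vv(X,w).$$
The same holds for $Y$. So $x=X\wedge c$ and $y=Y\wedge c$ belong to $\mathbb H=L^2(\Omega\times[0,T];H^1)$. Both $1-F_\vv$ and $H_\vv$ are Lipschitz functions of $(X^\vv\wedge c,Y^\vv\wedge c)$ vanishing at the origin. Hence they converge weakly in $\mathbb H$ to $1-F$ and $H$, where $F=\chi(x)k'(\zeta)$, $H=\chi'(x)k(\zeta)$ and $\zeta=x-y$. The remaining terms of \eqref{uni} therefore converge to
$$\E_T\big[-\EE(1-F,v_1)+\EE(H,w_1)\big].$$
As $\delta\to0$, $H$ stays bounded in $\mathbb H$ and tends to $0$ uniformly, so the second term vanishes.

For the first term, consider two points $1,2$ with $\zeta_1\le\zeta_2$, and let $[g]$ be the value of $g$ at the first minus its value at the second. Since $v_1=\Psi(y+\zeta)-\Psi(y)$,
$$[v_1]\le\omega(\zeta_1)|[y]|-m(\zeta_2-\zeta_1),\qquad0\le[k'(\zeta)]\le\delta\,\omega(\zeta_1)^{-2}(\zeta_2-\zeta_1).$$
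Hence $[k'(\zeta)][v_1]\le\delta[y]^2/(4m)$, which is trivially true if $\zeta_1=0$. We have $[F]=\chi(x_1)[k'(\zeta)]+k'(\zeta_2)[\chi(x)]$, and $k'(\zeta_2)=0$ unless $\zeta_1\le\zeta_2\le\delta$. Therefore
$$[F][v_1]\le\frac\delta{4m}[y]^2+C_a|[x]|\big(\omega(\delta)|[y]|+|[\zeta\wedge\delta]|\big).$$
As $\delta\to0$, $\zeta\wedge\delta\to0$ weakly in $\mathbb H$, and hence strongly, because $\EE(\zeta\wedge\delta,\zeta\wedge\delta)\le\EE(\zeta\wedge\delta,\zeta)$. So \eqref{two} gives $\limsup_{\delta\to0}\E_T[-\EE(1-F,v_1)]\le0$.

\emph{Conclusion.} Let $\vv\to0$, $\delta\to0$ and $a\to0$ in \eqref{uni}. We get $\E\|z_T\|_1\le l\,\E_T\|z\|_1$ for all $T$, so $X=Y$. Then $v=v_2$ and $-L_\vv v\,\d t=\d\eta^\vv-\d\tilde\eta^\vv\le\d\eta^\vv$. For $\varphi=sJ_s1\in[0,s]$, split $\varphi$ by means of $\chi(X^\vv)$ and use \eqref{high}:
$$\E_T\<\varphi,-L_\vv v\>\le sa^{-1}I(\vv)+Csa\,\E_T\,\EE_{\rho\vv}(X,w).$$
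Letting $\vv\to0$ and $a\to0$ gives $\E_T\<1-J_s1,v\>\le0$. Letting $s\to\infty$ gives $v=0$, and so $\eta=\tilde\eta$.\qed

\section{Proof of Theorem \ref{T2}}

We construct a solution $Y\ge0$ without reflection, and a process $X\ge Y$ driven by the same noise and an additional source $g\ge0$. At first the source acts where $X>0$. Since $\Psi'(X)\ne\Psi'(Y)$, a short burst of noise on a small ball diffuses at different speeds in $X$ and in $Y$. With positive probability it lowers $X-Y$ at the centre for a moment, and we move the source to such places. After infinitely many steps the source sits on $\{X=0\}$. The integral in the theorem measures the total amount of noise used.

The probability space carries $W$ and a sequence of independent uniform variables on $[0,1]$, which are $\mathscr F_0$-measurable.

\subsection{The effect of one burst}

Let $B_r$ be the ball of radius $r$ about $0$ in $\R^3$. Fix $\phi\in C_c^\infty(B_1)$ with $\int\phi=0$ and $\phi(0)\Delta\phi(0)\ne0$. Let $\beta$ be a real Brownian motion, stopped at time $1$ or on leaving $(-R,R)$, whichever comes first. For $a\in[0,1]$ put
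$$U^a(s,\cdot)=\int_0^s\e^{a(s-r)\Delta}\phi\,\d\beta_r=\phi\beta_s+a\int_0^s\e^{a(s-r)\Delta}\Delta\phi\;\beta_r\,\d r.$$

\begin{lem}\label{lin}
There are constants $R,C_0$ and $r_0,\pi_0\in(0,1)$ such that $|U^a|+|\nabla U^a|\le C_0$ and the following holds. If $a_1\vee a_2=1$ and $|\xi|\le2$, then with probability at least $\pi_0$,
\begin{equation}\label{succ}
|U^{a_2}-\xi|\le\tfrac14\quad\text{and}\quad U^{a_1}-U^{a_2}\le-6|a_1-a_2|\qquad\text{on }Q:=(1,1+r_0)\times B_{r_0}.
\end{equation}
\end{lem}

\begin{proof}
Let $V=(U^{a_1}-U^{a_2})/(a_1-a_2)$, read as a derivative if $a_1=a_2$, and let $h(s)=\e^{s\Delta}\phi(0)$. For $R=\infty$ the vector $(U^{a_2},V)(1,0)$ is Gaussian. Its covariance is the Gram matrix in $L^2(0,1)$ of the functions $h(a_2s)$ and $(h(a_1s)-h(a_2s))/(a_1-a_2)$. At $s=0$ the first is non-zero, and the second vanishes with non-zero derivative. So they are linearly independent. By compactness the covariance is bounded and uniformly non-degenerate in $(a_1,a_2)$.

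Hence, for either sign, the event $\{|U^{a_2}(1,0)-\xi|\le1/8,\ \pm V(1,0)\le-7\}$ has probability at least some $2\pi_0>0$. Choose $R$ so that stopping before time $1$ has probability at most $\pi_0$. The second formula for $U^a$ and the maximum principle bound $U^a$, $V$ and their space derivatives in terms of $R$, and also their time derivatives for $s\ge1$. This gives $C_0$ and $r_0$.
\end{proof}

Let $\mathcal L=\operatorname{div}(A\nabla)-\kappa$ on $\T^3$, where $A(t,x)$ and $\kappa(t,x)$ are measurable with values in $[\Lambda^{-1},\Lambda]$. We use the following classical facts \cite{A}, \cite[Chapter III]{LSU}. They hold on time intervals of length at most $2$, with constants depending only on $\Lambda$.
\begin{enumerate}
\item[(P1)] The fundamental solution $\mathbf p$ has two-sided Gaussian bounds. Bounded weak solutions of $\partial_tu=\mathcal Lu$ satisfy interior H\"older estimates.
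\item[(P2)] The solution of $\partial_tu=\mathcal Lu+\operatorname{div}F+f$ with $u(0)=0$ satisfies $|u(t)|\le C(\sqrt t\,\|F\|_\infty+t\|f\|_\infty)$. It has a H\"older norm bounded by $C(\|F\|_\infty+\|f\|_\infty)$.
\end{enumerate}

Fix $\psi\in C_c^\infty(Q)$ with $0\le\psi\le1$ and $c_0=\iint\psi>0$. Given a point $(t_0,x_0)$, a number $a\in[\Lambda^{-1},\Lambda]$ and a small $\ell>0$, put
\begin{equation}\label{resc}
s=a(t-t_0)/\ell^2,\qquad\bar x=(x-x_0)/\ell,\qquad d=|x-x_0|+|t-t_0|^{1/2}.
\end{equation}
Let $u$ and $u^*$ vanish before $t_0$ and solve
$$\d u=\mathcal Lu\,\d t+\phi(\bar x)\,\d\beta_s,\qquad\partial_tu^*=\mathcal Lu^*+a\ell^{-2}\psi(s,\bar x).$$
The first equation is solved pathwise, as an equation for $u-\phi(\bar x)\beta_s$.

\begin{lem}\label{block}
There is a constant $C_\Lambda$, increasing in $\Lambda$, such that for $0\le t-t_0\le1$
$$|u|+u^*\le C_\Lambda(1+d/\ell)^{-3},\qquad0\le u^*\le1.$$
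If $a_1\in(0,1]$ and $|A-aa_1|\le\vv$ on $\{d<N\ell\}$, then $|u-U^{a_1}(s,\bar x)|\le C_\Lambda\vv+o(1)$ for $0\le s\le2$, and $|u|\le C_0+C_\Lambda\vv+o(1)$ for all $s$. Here $o(1)\to0$ as $\ell\to0$ and $N\to\infty$, uniformly for fixed $\Lambda$.
\end{lem}

\begin{proof}
The maximum principle gives $0\le u^*\le1$. By (P2) applied to $u-\phi\beta$, $u$ is bounded for $s\le2$. Outside the cylinder $\{0\le s\le2,\ |\bar x|\le1\}$ both functions solve the homogeneous equation. On this cylinder $\ell^3\mathbf p(t,x;t_0-\ell^2,x_0)$ is bounded below, the coefficients being extended to earlier times if necessary. So a multiple of this function dominates $|u|$ and $u^*$ everywhere, which gives the decay.

Let $U$ be the periodization of $U^{a_1}(s,\bar x)$. Then
$$\partial_t(u-U)=\mathcal L(u-U)+\operatorname{div}((A-aa_1)\nabla U)-\kappa U.$$
For $s\le2$, $\ell|\nabla U|$ is bounded, and it is $o(1)$ on $\{d\ge N\ell\}$. So (P2) gives the estimate for $s\le2$. Afterwards $\|u\|_\infty$ does not increase.
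\end{proof}

\subsection{The iteration}

Let $\Theta(a,a')=|a-a'|/(a\vee a')$ and $\gamma(\zeta)=\lim_{y\downarrow0}\Theta(\Psi'(y+\zeta),\Psi'(y))$. The limit is locally uniform on $(0,c)$. By hypothesis $\gamma$ is continuous with values in $(0,1]$, and $\int_{0+}\gamma^{-2}<\infty$. Fix $0<\zeta_0<\min\{1,c/3\}$.

Call a function on $(0,\zeta_0]$ a \emph{gauge} if it is strictly increasing and $\frac12$-Lipschitz, with limit $0$ at $0$. Every function that is locally bounded below by positive constants dominates a gauge. So there is a gauge $y$ with $\Theta(\Psi'(y(\zeta)+\zeta),\Psi'(y(\zeta)))>\frac34\gamma(\zeta)$. Let $\Lambda(\zeta)$ be the least $\Lambda\ge1$ such that $\Psi'(s)$ and $\Psi(s)/s$ lie in $[\Lambda^{-1},\Lambda]$ for $y(\zeta)/4\le s\le3\zeta_0$. Then choose a gauge $\alpha$ so small that the following hold, with $y,\alpha,\gamma,\Lambda$ evaluated at $\zeta$.
\begin{enumerate}
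\item[(i)] $(C_0+C_\Lambda+3)\alpha\le y/2$, and $\gamma(\zeta')\le2\gamma$ for $\zeta-\alpha\le\zeta'\le\zeta$.
\item[(ii)] $\Theta(\Psi'(y'+z),\Psi'(y'))\ge\gamma/2$ if $|y'-y|\le\alpha$ and $|z-\zeta|\le3\alpha$.
\item[(iii)] $C_\Lambda|\Psi'(s)-\Psi'(s')|\le\gamma/8$ if $s,s'\in[y/4,3\zeta_0]$ and $|s-s'|\le(C_\Lambda+1)\alpha$.
\end{enumerate}
Let $y_k,\alpha_k,\gamma_k,\Lambda_k$ be the values at $\zeta_k$, where $\zeta_{k+1}=\zeta_k-\gamma_k\alpha_k$. Then $\zeta_k\downarrow0$, $\alpha_{k+1}\ge\alpha_k/2$ and $0<y_k-y_{k+1}\le\alpha_k/2$. By (i),
\begin{equation}\label{cost}
\sum_k\alpha_k\le\sum_k\frac{\alpha_k}{\gamma_k}=\sum_k\frac{\zeta_k-\zeta_{k+1}}{\gamma_k^2}\le4\int_0^{\zeta_0}\frac{\d\zeta}{\gamma(\zeta)^2}<\infty.
\end{equation}
Put
$$I_k=[y_k/2,\,3\zeta_0-y_k],\qquad S_k=\{(x,y):|y-y_k|\le\alpha_k,\ 0\le x-y\le\zeta_k\}.$$
Extend $\Psi|_{I_k}$ to an increasing bi-Lipschitz function $\Psi_k$ on $\R$, linear to the left of $I_k$ with $\Psi_k(0)=0$, and with slope $1$ to the right. The slopes of $\Psi_{k+1}$ lie in $[\Lambda_k^{-1},\Lambda_k]$.

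A \emph{stage} $k$ consists of a martingale $M^k=\int\si^k\d W$ and an adapted continuous source $g^k\ge0$ on $[0,T_0]\times\T^3$. They depend on finitely many coordinates of $W$ and finitely many uniform variables. We require deterministic bounds on $g^k$, on $M^k$ and on each space derivative of $M^k$. Let $X^k$ and $Y^k$ be the pathwise solutions of the uniformly parabolic equations
$$\d X^k=(L\Psi_k(X^k)+g^k)\d t+\d M^k,\qquad\d Y^k=L\Psi_k(Y^k)\d t+\d M^k,\qquad X_0^k=Y_0^k=y_0.$$
They are adapted, and continuous by (P2). By Lemma \ref{comp}, $X^k\ge Y^k$. Consider the following conditions at time $t$, the last one for $k\ge1$ only.
\begin{enumerate}
\item[(a)] $X^k_t$ and $Y^k_t$ take values in $I_k$.
\item[(b)] $(X_t^k,Y_t^k)\in S_k$ wherever $g_t^k>0$.
\item[(c)] $\|g_t^k\|_1\le2-2^{-k}$.
\item[(d)] $|X_t^k-X_t^{k-1}|\vee|Y_t^k-Y_t^{k-1}|\le(C_0+2)\alpha_{k-1}$, and $\|\si^k_t-\si_t^{k-1}\|_{HS}^2\le C_1\alpha_{k-1}/\gamma_{k-1}$, where $C_1=5\int\phi^2/(\pi_0c_0)$.
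\end{enumerate}
Let $\Omega_k$ be the event that, for all stages $i\le k$, these conditions hold on $[0,T_0]$ and $\int_0^{T_0}\|g_t^i\|_1\d t\ge T_0(1+2^{-i})/2$. Take $M^0=0$ and $g^0=1$. Then $X^0$ and $Y^0$ solve ODEs, and we fix $T_0\le1$ so small that $\Omega_0=\Omega$.

\begin{prp}\label{step}
Given the stages up to $k$, there is a stage $k+1$ with $\P(\Omega_k\setminus\Omega_{k+1})\le2^{-k-2}$, such that $M^{k+1}-M^k$ is driven by coordinates of $W$ not used before.
\end{prp}

\begin{proof}
We drop the index $k$ and mark stage $k+1$ by a prime. The construction depends on an integer $n$. It suffices to show that, almost surely on $\Omega_k$, the conditions defining $\Omega_{k+1}$ hold for all large $n$.

\emph{Step 1: construction.} Divide $\T^3$ into $n^3$ cubes of side $1/n$, and each of these into $n^3$ cells of side $D=n^{-2}$. At each time in $n^{-7}\mathbb N\cap[0,T_0]$ select the centre of one cell in each cube, running through the cells cyclically. This gives $O(n^{10})$ sites $P_j=(t_j,x_j)$. They are $D$-separated in the parabolic distance, since a cell is used again only after time $n^{-4}=D^2$. Let $\bar g>0$ be a deterministic bound for $g$, and define $\ell$ by
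$$\pi_0c_0\gamma\alpha\,\ell^3=\bar g\,n^{-10}.$$
Then $\ell^3$ is a constant multiple of $D^5$, $\ell/D\to0$, and $n^{-7}/\ell^2\to0$.

Call $P_j$ \emph{active} with probability $g(P_j)/\bar g$ if $(X,Y)(P_j)\in S_k$, and never otherwise. This uses a new uniform variable. At an active site put
$$a^{(j)}=\Psi'(X(P_j))\vee\Psi'(Y(P_j)),\quad a_1=\frac{\Psi'(X(P_j))}{a^{(j)}},\quad a_2=\frac{\Psi'(Y(P_j))}{a^{(j)}},\quad\xi=\frac{y_{k+1}-Y(P_j)}\alpha.$$
Then $|\xi|\le2$. Let $s_j,\bar x_j,d_j$ be given by \eqref{resc} for $P_j$ and $a^{(j)}$. Let $\beta^j$ be the stopped Brownian motion obtained by rescaling the increments after $t_j$ of a new coordinate of $W$, with $\beta^j_s=0$ for $s\le0$.

Call the active site \emph{successful} if \eqref{succ} holds and a further uniform variable lies below a threshold. The threshold is chosen to make the conditional probability of success exactly $\pi_0$. Success is known when $s_j=1$, so the following processes are adapted:
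$$M'=M+\sum_{j\text{ active}}\alpha\,\phi(\bar x_j)\beta^j_{s_j},\qquad g'=\sum_{j\text{ successful}}\gamma\alpha\,a^{(j)}\ell^{-2}\psi(s_j,\bar x_j).$$
From now on we condition on the earlier stages and assume that $\Omega_k$ occurs. The outcomes at different sites are then independent.

\emph{Step 2: averages.} The mean mass of $g'$ at site $j$ is $n^{-10}g(P_j)$. Fix a time $t$ and a cube. At the sites of this cube with $|t-t_j|=O(\ell^2)$, the values $g(P_j)$ and $a^{(j)}$ are constant up to $o(1)$, and the times $t_j$ have spacing $n^{-7}=o(\ell^2)$. By Riemann sums, the mean of $\|g'_t\|_1$ is therefore at most $\|g_t\|_1+o(1)$, uniformly in $t$.

Next, let $\psi_0\in C_c^\infty(\R)$ satisfy $\psi_0\ge1_{[0,1]}$ and $\int\psi_0=2$. Then
$$\|\si_t'-\si_t\|^2_{HS}\le\sum_{j\text{ active}}\alpha^2\ell^3\Big(\int\phi^2\Big)a^{(j)}\ell^{-2}\psi_0(s_j),$$
and in the same way the mean of this sum is at most $\frac45C_1\alpha/\gamma+o(1)$.

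At a given time both sums have $O(n^{10/3})$ independent terms of size $O(n^{-10/3})$, and their Lipschitz constants in $t$ are polynomial in $n$. By Hoeffding's inequality and the Borel--Cantelli lemma, a.s.\ they differ from their means by $o(1)$, uniformly in $t$. Likewise $g'\to g$ weakly as measures, a.s. This gives (c), the second part of (d), and the lower bound on the total mass. Since $\int\phi=0$, we also have $|\<M'_t-M_t,f\>|\le C\ell\|\nabla f\|_\infty$ for smooth $f$.

\emph{Step 3: the solution away from the bursts.} We treat $X'$; the argument for $Y'$ is the same without the source. Write $L\Psi_{k+1}(X')=\mathcal LX'$, with $A=\Psi_{k+1}'(X')$ and $\kappa=\Psi_{k+1}(X')/X'$, using one-sided derivatives where needed. By linearity of $\mathcal L$,
$$X'=X^\circ+\sum_{j\text{ active}}\rho_j,\qquad\rho_j=\alpha u_j+\gamma\alpha\,u_j^*1_{\{j\text{ successful}\}}.$$
Here $X^\circ$ is the response to $y_0$ and $M$, and $u_j,u_j^*$ are as in Lemma \ref{block}. By (P2), $X^\circ-M$ is H\"older continuous uniformly in $n$. Put $\bar X=X'-\sum_j\rho_j1_{\{d_j<D/3\}}$. The sets $\{d_j<D/3\}$ are disjoint, so $X'-\bar X$ is bounded. It tends to $0$ in $L^1$ by Lemma \ref{block}, since $\ell/D\to0$.

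A parabolic ball of radius $r\ge D/3$ contains $O((r/D)^5)$ sites. Since $|\rho_j|\le CD^5d_j^{-3}$, summation over dyadic shells gives, at every point,
$$\sum_{j:\,D/3\le d_j\le r}|\rho_j|\le Cr^2.$$
So $\bar X$ is bounded. Fix a point $P$ and $r>0$. On the ball of radius $r/2$ about $P$, the sites within distance $r$ of $P$ contribute at most $Cr^2$ to $\bar X$. For large $n$ the other sites contribute a bounded solution of $\partial_tu=\mathcal Lu$ on this ball, to which (P1) applies. Thus the functions $\bar X$ are asymptotically equicontinuous, and every subsequence has a uniformly convergent subsequence.

By Step 2, any limit solves the equation with data $\Psi_{k+1}$, $M$ and $g$. So does $X$, by (a). By Lemma \ref{comp} they coincide. Hence $\bar X\to X$ uniformly, and likewise $\bar Y\to Y$.

\emph{Step 4: the solution near a burst.} Let $P_j$ be active. On $\{d_j<D/3\}$ we now have $X'=X(P_j)+\rho_j+o(1)$, uniformly in $j$. In particular $|X'-X(P_j)|\le(C_\Lambda+1)\alpha$ there. By (i) and (iii), the second part of Lemma \ref{block} applies with $C_\Lambda\vv=\gamma/8$. The same holds for $Y'$. Hence $|\rho_j|\le(C_0+\frac98)\alpha+o(1)$, which gives the first part of (d). It also gives (a), by (i) near the active sites, and elsewhere because $I_k$ lies in the interior of $I_{k+1}$.

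It remains to check (b). Suppose that $P_j$ is successful and $(s_j,\bar x_j)\in Q$. For large $n$,
$$X'\le X(P_j)+\alpha U^{a_1}+\tfrac54\gamma\alpha,\qquad|Y'-Y(P_j)-\alpha U^{a_2}|\le\tfrac14\gamma\alpha.$$
Put $z=(X-Y)(P_j)\le\zeta_k$. By \eqref{succ},
$$|Y'-y_{k+1}|\le\alpha/2\le\alpha_{k+1},\qquad0\le X'-Y'\le z-6\alpha|a_1-a_2|+2\gamma\alpha.$$
If $z\le\zeta_k-3\gamma\alpha$, the last expression is at most $\zeta_k-\gamma\alpha=\zeta_{k+1}$. Otherwise $|a_1-a_2|\ge\gamma/2$ by (ii), and it is again at most $\zeta_{k+1}$. So $(X',Y')\in S_{k+1}$.
\end{proof}

\subsection{Completion of the proof}

Let $\tau$ be the infimum of the times at which one of (a)--(d) fails for some $k$, with $\tau=T_0$ if there is no such time. It is the d\'ebut of a progressive set, hence a stopping time. On $\Omega_\infty=\bigcap_k\Omega_k$ we have $\tau=T_0$, and $\P(\Omega_\infty)\ge1/2$. Put
$$\si_t=1_{\{t<\tau\}}\sum_k(\si_t^{k+1}-\si_t^k).$$
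The summands act on different coordinates of $W$. So by (d) and \eqref{cost}, $\|\si_t\|^2_{HS}\le4C_1\int_0^{\zeta_0}\gamma^{-2}$. This is at most $1$ if $\zeta_0$ was chosen small.

By (a), (d) and \eqref{cost}, $X^k$ and $Y^k$ converge uniformly on $[0,\tau]\times\T^3$ to continuous functions $X$ and $Y$ with values in $[0,3\zeta_0]$. On $[0,\tau]$, $Y$ solves \eqref{eq} with $\eta=0$. In the equation for $X^k$ all terms other than the source converge as distributions. So by (c) the measures $1_{\{t<\tau\}}g^k\,\d t\,\d x$ converge weakly to a measure $\nu$ with $\nu(\d t\times\T^3)\le2\,\d t$, and $X$ satisfies the equation with $\d\eta=\nu$. By (b) and (d),
$$X\le2\zeta_k+(C_0+2)\sum_{i\ge k}\alpha_i\qquad\text{on }\{g^k>0,\ t<\tau\}.$$
Therefore $\int X\,\d\nu=0$.

After $\tau$, continue both processes by the equation without noise and without reflection. This is possible by Lemma \ref{Lfree}, with $\Psi$ truncated above $3\zeta_0$, and the processes stay in $[0,3\zeta_0]$ by Lemma \ref{comp}. Since $J_\vv^2X\to X$ uniformly on $[0,\tau]\times\T^3$, we get $I(\vv)=\E\int J_\vv^2X\,\d\nu\to0$. So $X$ and $Y$ are both solutions. On $\Omega_\infty$ the mass of $\nu$ is at least $T_0/2$, and hence $X\ne Y$.\qed

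\end{document}
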